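# The adjoint functor theorem in type theory, for functors without coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Isaev's initial type theorem to a representability theorem and a general adjoint functor theorem. The functors need only preserve identities and composition up to paths, and these paths need satisfy no coherence law. The key step shows that a homotopy idempotent can be made coherent as soon as precomposition with it splits on one hom-type. We also show that a circle can replace the natural numbers in the splitting of idempotents.

## 1. Known results and what is new

Freyd's adjoint functor theorem was proved for indexed categories by Paré and Schumacher [PS]. Nguyen, Raptis and Schrade proved it for ∞-categories [NRS1], and for weakly complete $n$-categories with $n\ge2$ [NRS2]. These are theorems about coherent functors. On ordinary homotopy categories the corresponding representability statement fails, because homotopy idempotents need not split [FH, He].

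In type theory, Isaev proved the following [I, §8.3].

> A locally small indexed dependent type theory with Σ-types, extensional identity types, extensional dependent products, split idempotents and a weakly initial family has an initial type.

His idempotents are the quasi-idempotents defined below. Following Lurie [L] and Shulman [S1], he splits them using natural numbers. He expects the theorem to hold in unary theories, and expects a general adjoint functor theorem, but proves neither. Shulman [S2] later used idempotent splitting to construct initial algebras in impredicative homotopy type theory; see also [R, V].

We prove the following results, which to my knowledge are new.

* Theorems 1 and 4 are a representability theorem and an adjoint functor theorem with **no coherence assumed of the functor or its target**. They are not applications of an initial object theorem, since composition in the category of elements of such a functor need not even be associative. Coherence cannot always be dropped from classical theorems: an incoherent left adjoint can fail to preserve colimits [Ha].
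* Theorem 2 splits quasi-idempotents using a circle, without natural numbers or univalence.
* Theorem 3 proves the initial type theorem in unary theories, without extensionality and without equalizers. It replaces the splitting hypothesis by a necessary and sufficient condition.
* Theorem 5 characterizes the representable functors on the ordinary homotopy category of a complete, locally small ∞-category.

## 2. Definitions and statements

The *base theory* is an intensional type theory with Σ-types and identity types, as in [I, §2]. Functions and families are terms in extended contexts, so Π-types are not needed. Families are indexed by base types. Equality and existence are untruncated unless stated otherwise. Hypotheses about all objects or families hold in every extension of the ambient context, stably under substitution.

We write paths as arrows and compose them from right to left with $\circ$. Functions act functorially on paths, and homotopies are natural [UF, Ch. 2].

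A *wild category* $C$ has objects in each context, base types $C(X,Y)$, identities, a composition $fg$, unit paths, and paths $a_{f,g,k}:(fg)k\to f(gk)$. The objects need not form a type. We write $*$ for the action of composition on paths, abbreviating $\mathrm{refl}_f*\alpha$ to $f*\alpha$. We call $C$ *pentagonal* if
$$a_{f,g,kl}\circ a_{fg,k,l}=(f*a_{g,k,l})\circ a_{f,gk,l}\circ(a_{f,g,k}*l).$$
Every locally small indexed type theory of [I], unary or dependent, is pentagonal with $a=\mathrm{refl}$.

A morphism $h:W\to W$ is *quasi-idempotent* if there is $\iota:hh\to h$ with
$$(h*\iota)\circ a_{h,h,h}=\iota*h. \tag{Q}$$
It *splits* if $h=ip$ and $pi=1$ for some $i,p$. Likewise, a function $H$ on a base type is quasi-idempotent if there is a homotopy $\theta_y:HHy\to Hy$ with $H(\theta_y)=\theta_{Hy}$.

A *wild functor* acts on objects and hom-types and preserves identities and composition up to arbitrary paths. In particular, a type-valued wild functor $F$ consists of base types $FX$ and an action $f\cdot x$ with $1\cdot x=x$ and $(gf)\cdot x=g\cdot(f\cdot x)$.

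An *element* of $F$ is a pair $(X,x)$ with $x:FX$. A *map* $(X,x)\to(Y,y)$ is a morphism $f$ with $f\cdot x=y$. An element $(A,\xi)$ *represents* $F$ if $g\mapsto g\cdot\xi$ is an equivalence $C(A,X)\to FX$ for all $X$. Consider three conditions.

* **(S)** There is a family of elements such that every element receives a map from one of its members.
* **(P)** For every family of elements $(X_j,x_j)$ there are an element $(X,x)$ and a family of maps $(X,x)\to(X_j,x_j)$.
* **(E)** For every element $(X,x)$ and family $f_j,g_j:X\to Y_j$ with $f_j\cdot x=g_j\cdot x$, there is a map $e:(Z,z)\to(X,x)$ with $f_je=g_je$ for all $j$.

**Theorem 1 (representability).** *Let $F$ be a type-valued wild functor on a pentagonal category $C$. If $F$ satisfies (S), (P) and (E), there is a quasi-idempotent $h$ in $C$ that splits if and only if $F$ is representable. Every representable functor satisfies (S), (P) and (E). So if quasi-idempotents split in $C$, these three conditions characterize representability.*

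For ordinary categories this is classical; compare [B, §6.6].

A *weak product* is a family $\pi_j:P\to X_j$ through which every family $Y\to X_j$ factors. It is an *extensional product* if, for all $u,u':Y\to P$, the following also hold.

* **(X1)** Every family of paths $\pi_ju\to\pi_ju'$ is pointwise equal to $\pi_j*\gamma$ for some $\gamma:u\to u'$.
* **(X2)** Paths $\gamma,\gamma':u\to u'$ are equal if $\pi_j*\gamma=\pi_j*\gamma'$ for all $j$.

These are the extensionality principles used in [I, §8.2]. They hold if the base has Π-types with function extensionality and $C(Y,P)\to\prod_jC(Y,X_j)$ is an equivalence.

An *equalizer* of $f,g:X\to X'$ is a morphism $e:A\to X$ with equivalences $C(Y,A)\simeq\sum_{u:C(Y,X)}(fu=gu)$ whose first components are $y\mapsto ey$. Coequalizers are dual.

A *line* is a base type $N$ with $n_0:N$ and $s:N\to N$ that has the following property. For every base type $T$ and families $y_n:T$ and $\beta_n:y_{sn}\to y_n$, there are $c:T$ and $\gamma_n:y_n\to c$ with $\gamma_n\circ\beta_n=\gamma_{sn}$.

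**Theorem 2 (splitting).** *Let $C$ be pentagonal with equalizers, and let $N$ be a line. If the extensional power $W^N$ exists, every quasi-idempotent on $W$ splits. The natural numbers are a line. If the base has Π-types, function extensionality and a circle, then the loop type of the circle is a line.*

The case $N=\mathbb N$ is essentially the result of [S1, I]. The circle case is the new one.

**Theorem 3 (initial types).** *Let $C$ be pentagonal, for example a locally small indexed unary type theory. Suppose that it has weak products and a weakly initial family, and that for every parallel pair $f,g$ there is some $e$ with $fe=ge$. Then there is a quasi-idempotent $h:W\to W$ for which the following are equivalent:*

1. *$C$ has an initial object;*
2. *$h$ splits;*
3. *$h$ and $1_W$ have a coequalizer.*

Call a type-valued wild functor $F$ *half exact* if it satisfies two conditions.

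* **(H1)** Every family $X_j$ has a weak product $P$ such that every family $x_j:FX_j$ has the form $\pi_j\cdot x$, and elements of $FP$ with equal components are equal.
* **(H2)** Every parallel pair $f,g$ admits $e$ with $fe=ge$ such that every $x$ with $f\cdot x=g\cdot x$ has the form $e\cdot z$.

**Theorem 4 (adjoint functors).** *Let $C$ be pentagonal, with extensional products and equalizers. Suppose that quasi-idempotents split in $C$, as they do if the base has a line. Let $D$ be any wild category. A wild functor $G:C\to D$ has a left adjoint if and only if each functor $D(d,G-)$ is half exact and satisfies (S).*

*If $C$ is a univalent wild category in homotopy type theory, the existential quantifiers in (S) may be propositionally truncated.*

Half exactness holds whenever $G$ preserves extensional products and sends equalizers to weak equalizers. A *left adjoint* means a wild functor with equivalences of hom-types that are natural in each variable.

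The last statement is classical rather than type-theoretic. Let $\mathcal H$ be the homotopy category of unpointed spaces.

**Theorem 5.** *Let $\mathcal C$ be a complete, locally small ∞-category. An ordinary functor $\Phi:\mathrm h\mathcal C\to\mathbf{Set}$ is representable if and only if:*

1. *it preserves small products;*
2. *it sends homotopy equalizers to weak equalizers;*
3. *it satisfies the solution set condition;*
4. *for every $X$, the functor $K\mapsto\Phi(X^K)$ on $\mathcal H^{op}$ is representable.*

## 3. Coherence from a splitting

**Lemma 6.** *Let $C$ be pentagonal, and let $h:W\to W$ satisfy $hh=h$. Suppose that the function $T(f)=fh$ on $C(W,W)$ is homotopic to $\sigma\rho$, where $\rho$ and $\sigma$ are functions with $\rho\sigma$ homotopic to the identity. Then $h$ is quasi-idempotent.*

No compatibility between $\rho,\sigma$ and composition is assumed. The idea comes from Thompson's group. It acts on any idempotent object of a monoidal category [FL], and its commutator subgroup is the obstruction to splitting a homotopy idempotent [FH]. We show that the hypothesis kills the commutator, and then correct the path $hh\to h$ explicitly.

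*Proof.* Fix $\iota:hh\to h$. Let $\Omega$ be the type of loops at $h$, with composition written as juxtaposition. We never compare two proofs of an equation in $\Omega$, so we may calculate as in a group.

**Relations.** Put
$$\mu(g,k)=\iota\circ(g*k)\circ\iota^{-1},\qquad R(g)=\mu(g,1),\qquad L(k)=\mu(1,k).$$
By the interchange law, $R$ and $L$ are endomorphisms of $\Omega$, and every $R(g)$ commutes with every $L(k)$. Define
$$x=\iota\circ(h*\iota)\circ a_{h,h,h}\circ(\iota*h)^{-1}\circ\iota^{-1},\qquad r=R(x),\qquad l=L(x).$$
Then $\iota$ satisfies (Q) exactly when $x=1$.

For each bracketed power $B$ of $h$, define $c_B:B\to h$ by $c_h=\mathrm{refl}$ and $c_{BB'}=\iota\circ(c_B*c_{B'})$. For $\alpha:B\to B'$ put $[\alpha]=c_{B'}\circ\alpha\circ c_B^{-1}$. Then $[\beta\circ\alpha]=[\beta][\alpha]$ and $[\alpha*\beta]=\mu([\alpha],[\beta])$. Naturality of $a$ gives $[a_{B,B',B''}]=x$.

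Apply $[-]$ to the naturality of $a_{h,h,h}$ in each of its three variables, and to the pentagon. This gives
$$x\,RR(g)\,x^{-1}=R(g), \tag{1}$$
$$x\,RL(g)\,x^{-1}=LR(g), \tag{2}$$
$$x\,L(g)\,x^{-1}=LL(g), \tag{3}$$
$$x^2=lxr. \tag{4}$$

**Use of the splitting.** The function $T$ is quasi-idempotent [S1, §3]. Indeed, a homotopy $\varepsilon:\rho\sigma\Rightarrow\mathrm{id}$ satisfies $\rho\sigma(\varepsilon_b)=\varepsilon_{\rho\sigma b}$ by naturality. So $\sigma\varepsilon\rho$ makes $\sigma\rho$ quasi-idempotent, and this structure transfers along a homotopy.

Let $\theta:TT\Rightarrow T$ be the resulting witness. Naturality at $\iota:Th\to h$ gives
$$\theta_h\circ TT(\iota)=T(\iota)\circ\theta_{Th}=T(\iota\circ\theta_h).$$
Hence $\theta_h=T(c)$, where $c=\iota\circ\theta_h\circ T(\iota)^{-1}$. Naturality at $g:\Omega$ now gives $T(g)=T(c\circ T(g)\circ c^{-1})$. Put $d=c\circ\iota^{-1}$. Conjugating by $\iota$, we get $R(g)=R(d\,R(g)\,d^{-1})$, that is,
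$$RR(g)=R(d^{-1}gd). \tag{5}$$
In particular, $R(g)=RR(dgd^{-1})$ for every $g$.

**The commutator vanishes.** Put $z=R(l)$. Since $l$ commutes with every $R(g)$, the element $z$ commutes with every $RR(g)$. By (5), it therefore commutes with every $R(g)$, including $r$ and $R(d)$.

By (5) again, $RR(l)=R(d)^{-1}zR(d)=z$. So (1) with $g=l$ shows that $z$ commutes with $x$.

Applying $R$ to (4) gives $r^2=zrR(r)$, so $R(r)=z^{-1}r$. Then (1) with $g=x$ gives
$$xrx^{-1}=zr.$$
Now conjugate $r$ by each side of (4). The left side gives $z^2r$. The right side gives $l(zr)l^{-1}$, which equals $zr$ because $zr=R(lx)$. Hence $z=1$.

**Correcting $\iota$.** We now know that $R(l)=1$, $R(r)=r$ and $xr=rx$. So (4) gives $x=lr$, and therefore $l$ commutes with $x$. Equations (2) and (3) with $g=x$ give $L(r)=1$ and $L(l)=l$.

Put $u=l^{-1}r$, so that $L(u)=l^{-1}$ and $R(u)=r$. Replacing $\iota$ by $u\circ\iota$ replaces $x$ by
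$$u\,L(u)\,x\,R(u)^{-1}u^{-1}=u\,l^{-1}(lr)\,r^{-1}u^{-1}=1.$$
Thus $u\circ\iota$ satisfies (Q). ∎

## 4. Proof of Theorem 1

Steps 1–5 follow Freyd's argument. They use no equation between paths, which is why $F$ needs no coherence.

**Step 1.** *There is an element $(W,w)$ such that every family of elements $(X_j,x_j)$ receives a family of maps from $(W,w)$.*

Apply (P) to the family in (S), and call the result $(W,w)$. It maps to every element. Given a family, use (P) to get an element $(X,x)$ mapping to it, and precompose with one map $(W,w)\to(X,x)$.

**Step 2.** *For every family $f_j,g_j:W\to Y_j$ with $f_j\cdot w=g_j\cdot w$, there is $m:W\to W$ with $m\cdot w=w$ and $f_jm=g_jm$.*

Compose the map $(Z,z)\to(W,w)$ given by (E) with a map $(W,w)\to(Z,z)$.

**Step 3.** Apply Step 2 to the pairs $(m,1)$, indexed by the base type $\sum_{m:C(W,W)}(m\cdot w=w)$. We get $h:W\to W$ with
$$h\cdot w=w,\qquad\text{and}\qquad mh=h\ \text{ whenever }\ m\cdot w=w. \tag{6}$$
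In particular $hh=h$.

**Step 4.** *For every family as in Step 2, $f_jh=g_jh$.*

Take $m$ from Step 2. By (6), $f_jh=f_jmh=g_jmh=g_jh$.

**Step 5.** Fix $X$. Step 1, applied to the family indexed by $FX$, gives morphisms $k_x:W\to X$ with $k_x\cdot w=x$. Define functions between $C(W,X)$ and $FX$ by
$$\rho(f)=f\cdot w,\qquad \sigma(x)=k_xh.$$
Then
$$\rho\sigma(x)=x,\qquad\sigma\rho(f)=fh. \tag{7}$$
The first equation follows from $h\cdot w=w$. The second is Step 4 for the pairs $(k_{f\cdot w},f)$, indexed by $f:C(W,X)$.

**Step 6.** By (7) with $X=W$ and Lemma 6, $h$ is quasi-idempotent.

**Step 7.** Suppose that $h=ip$ and $pi=1_A$. Put $\xi=p\cdot w$. Then $x\mapsto\sigma(x)i$ is inverse to $g\mapsto g\cdot\xi$, because
$$(\sigma(x)i)\cdot\xi=\sigma(x)\cdot(h\cdot w)=x,\qquad \sigma(g\cdot\xi)\,i=\sigma\rho(gp)\,i=gphi=g.$$
So $(A,\xi)$ represents $F$.

Conversely, suppose that $(A,\xi)$ represents $F$. Choose maps $i:(A,\xi)\to(W,w)$ and $p:(W,w)\to(A,\xi)$. Morphisms out of $A$ that agree on $\xi$ are equal, so $pi=1$ and $hi=i$. By (6), $iph=h$. Thus $h=i(ph)$ and $(ph)i=1$, so $h$ splits.

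Finally, suppose only that $F$ has a representing element $(A,\xi)$. This element witnesses (S) and (P). For (E), take $e:(A,\xi)\to(X,x)$. Then $f_je$ and $g_je$ agree on $\xi$, so they are equal. ∎

## 5. Proof of Theorem 2

Let $N$ be a line and $H:T\to T$ a function on a base type. An *$H$-thread* consists of families $y_n:T$ and $\alpha_n:Hy_{sn}\to y_n$. An *isomorphism* $(y,\alpha)\cong(y',\alpha')$ is a family $\gamma_n:y_n\to y'_n$ with
$$\gamma_n\circ\alpha_n=\alpha'_n\circ H(\gamma_{sn}).$$
Isomorphisms can be composed and inverted. The definition of a line says that every $\mathrm{id}$-thread is isomorphic to a constant one.

**Lemma 7.** *If $H$ is quasi-idempotent, any two $H$-threads with $y_{n_0}=y'_{n_0}$ are isomorphic.*

*Proof.* For $\mathrm{id}$-threads the claim is immediate, since the two threads are isomorphic to constant threads with equal values.

In general, let $\theta$ witness quasi-idempotence. Define operations from $H$-threads to $\mathrm{id}$-threads and back:
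$$U(y,\alpha)=\bigl(Hy_n,\ H(\alpha_n)\circ\theta_{y_{sn}}^{-1}\bigr),\qquad V(y,\beta)=\bigl(Hy_n,\ H(\beta_n)\circ\theta_{y_{sn}}\bigr).$$
Both preserve isomorphisms: apply $H$ to $\gamma$ and use naturality of $\theta$. Reindexing along $s$ also preserves isomorphisms. Since $H(\theta_y)=\theta_{Hy}$,
$$VU(y,\alpha)\cong(HHy_n,\ HH(\alpha_n)).$$

Put $S(y,\alpha)=(Hy_{sn},H(\alpha_{sn}))$. The family $\alpha$ is itself an isomorphism $S(y,\alpha)\cong(y,\alpha)$. Reindexing $VU(y,\alpha)$ twice along $s$ therefore gives a thread isomorphic to $SS(y,\alpha)$, and hence to $(y,\alpha)$.

So a thread is determined up to isomorphism by its image under $U$. If $y_{n_0}=y'_{n_0}$, the two images are $\mathrm{id}$-threads that agree at $n_0$, so they are isomorphic. ∎

**Lemma 8.** *If $h:W\to W$ is quasi-idempotent in a pentagonal category, then so is the function $H(y)=hy$ on $C(Y,W)$.*

*Proof.* Put $\theta_y=(\iota*y)\circ a_{h,h,y}^{-1}$. Let $\omega:((hh)h)y\to h(h(hy))$ be the common value of the two sides of the pentagon. Using one side for each calculation, naturality of $a$ gives
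$$\theta_{Hy}\circ\omega=a_{h,h,y}\circ\bigl((\iota*h)*y\bigr),$$
$$H(\theta_y)\circ\omega=a_{h,h,y}\circ\bigl(((h*\iota)\circ a_{h,h,h})*y\bigr).$$
These agree by (Q). Cancel $\omega$. ∎

**Construction of the splitting.** Let $P=W^N$, and choose $t:P\to P$ with $\pi_nt=h\pi_{sn}$. Let $e:A\to P$ be the equalizer of $t$ and $1$. Then $te=e$ and
$$C(Y,A)\simeq\sum_{u:C(Y,P)}(tu=u).$$
Put $i=\pi_{n_0}e$. We claim that $iy=iy'$ implies $y=y'$, for all $y,y':Y\to A$.

Let $H$ be as in Lemma 8. The defining equation of $t$ and the associators give paths $\kappa_{n,u}:H(\pi_{sn}u)\to\pi_n(tu)$, natural in $u$. A pair $(u,q)$ with $q:tu\to u$ determines the $H$-thread
$$\bigl(\pi_nu,\ (\pi_n*q)\circ\kappa_{n,u}\bigr).$$
Let $(u,q)$ and $(u',q')$ correspond to $y$ and $y'$. If $iy=iy'$, their threads agree at $n_0$, so they are isomorphic by Lemmas 7 and 8. By (X1), the isomorphism has components $\pi_n*\gamma$ for some $\gamma:u\to u'$. The isomorphism condition and naturality of $\kappa$ give
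$$\begin{aligned}(\pi_n*(\gamma\circ q))\circ\kappa_{n,u}&=(\pi_n*q')\circ\kappa_{n,u'}\circ H(\pi_{sn}*\gamma)\\&=\bigl(\pi_n*(q'\circ(t*\gamma))\bigr)\circ\kappa_{n,u}.\end{aligned}$$
Cancel $\kappa_{n,u}$ and apply (X2) to get $\gamma\circ q=q'\circ(t*\gamma)$. Path induction on $\gamma$ gives $(u,q)=(u',q')$, which proves the claim.

Choose $v:W\to P$ with $\pi_nv=h$ for all $n$. Then $\pi_ntv=hh=h=\pi_nv$, so $tv=v$ by (X1). Hence $v=ep$ for some $p:W\to A$, and $ip=h$.

Also $i=\pi_{n_0}te=h\pi_{sn_0}e$, so $hi=i$. Therefore $i(pi)=hi=i$, and the claim gives $pi=1$. So $h$ splits.

**The natural numbers are a line.** Take $c=y_0$, $\gamma_0=\mathrm{refl}$ and $\gamma_{n+1}=\gamma_n\circ\beta_n$.

**The loop type of a circle is a line.** A *circle* is a type with a point $b$, a loop $\ell:b\to b$, and the following induction principle. For every family $Q$, every pair $\varphi:Q(b)$, $\delta:\ell_*\varphi=\varphi$ equals $(t_b,\mathrm{apd}_t\ell)$ for some section $t$ of $Q$.

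Put $N=(b=b)$, $n_0=\mathrm{refl}$ and $s(g)=\ell\circ g$. We use the convention $\mathrm{refl}\circ g\equiv g$. Given $T$, let $Q(z)$ be the type $(b=z)\to T$. For $v:z\to z'$, path induction and function extensionality give equivalences
$$\Psi_v:(v_*\varphi=\varphi')\ \simeq\ \prod_{g:b=z}\bigl(\varphi'(v\circ g)=\varphi(g)\bigr)$$
with $\Psi_{\mathrm{refl}}(\mathrm{refl})(g)=\mathrm{refl}$.

By circle induction, every $\mathrm{id}$-thread $(y,\beta)$ equals $(t_b,\Psi_\ell(\mathrm{apd}_t\ell))$ for some section $t$ of $Q$. So we may assume that it has this form. Put $c=t_b(\mathrm{refl})$, and define $\gamma_{z,g}:t_z(g)\to c$ by path induction on $g$. Path induction on $v$ gives
$$\gamma_{z,g}\circ\Psi_v(\mathrm{apd}_tv)(g)=\gamma_{z',\,v\circ g}.$$
For $v=\ell$ this is the required equation. ∎

**Corollary 9.** *In type theory with Σ, Π, identity types, function extensionality and a circle, every quasi-idempotent function splits.*

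*Proof.* Apply Theorem 2 to the category of types and functions. Function extensionality supplies extensional powers and equalizers, and identifies the two notions of quasi-idempotence. ∎

One cannot deduce this from [S1] by first constructing $\mathbb N$. Finite sets model the hypotheses, with a point as the circle, and have no natural numbers object. The construction of $\mathbb N$ from a circle in [SW] uses descent, which we do not assume.

## 6. Proofs of Theorems 3, 4 and 5

**Lemma 10.** *A half exact functor satisfies (P) and (E).*

*Proof.* Condition (P) is immediate from (H1). For (E), take the weak product $P$ of the $Y_j$ given by (H1). Choose $f,g:X\to P$ with components $f_j,g_j$. The elements $f\cdot x$ and $g\cdot x$ have equal components, so they are equal. Now (H2) gives $e$ and $z$ with $fe=ge$ and $e\cdot z=x$. Composing with $\pi_j$ gives $f_je=g_je$. ∎

**Proof of Theorem 3.** Let each $FX$ be contractible, for example $FX=\sum_{f:C(X,X)}(f=1)$. The hypotheses say that $F$ is half exact and satisfies (S). A representation of $F$ is an initial object. So Lemma 10 and Theorem 1 give $h$ and the equivalence of conditions 1 and 2.

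By (7), the function $f\mapsto fh$ on $C(W,X)$ is homotopic to a constant function, with value $f_0$ say. Hence
$$\sum_{f:C(W,X)}(fh=f)\ \simeq\ \sum_{f:C(W,X)}(f_0=f),$$
which is contractible. So any coequalizer of $h$ and $1$ is initial.

Conversely, let $A$ be initial, and take a point of the displayed type with $X=A$. It exhibits $A$ as a coequalizer, since the comparison functions have contractible domains and codomains. ∎

Isaev's theorem is a special case. His products are weak products, and the projection from $\sum_x\mathrm{Id}(fx,gx)$ equalizes $f$ and $g$. His weakly initial family remains weakly initial in larger contexts, by taking products over the added variables. Condition 3 shows that his splitting hypothesis is unnecessary whenever the indexed theory has coequalizers.

**Proof of Theorem 4.** Put $F_d=D(d,G-)$, with $f\cdot x=G(f)x$. If $G$ has a left adjoint, then $F_d$ is representable. It therefore satisfies (S), and it is half exact by the universal properties of products and equalizers in $C$.

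Conversely, Lemma 10 and Theorem 1 give a representation $(A_d,\eta_d)$ of each $F_d$. For $k:d\to d'$, let $A_k:A_d\to A_{d'}$ correspond to $\eta_{d'}k$, so that $G(A_k)\eta_d=\eta_{d'}k$. The equations $A_1=1$ and $A_{k'k}=A_{k'}A_k$ hold because both sides agree on $\eta_d$. The equivalence $g\mapsto G(g)\eta_d$ is natural in the target of $g$ by functoriality of $G$, and natural in $d$ by the definition of $A_k$.

For the truncated statement, the base types are the types of a fixed universe. Univalence of $C$ means that paths between objects correspond to bi-invertible morphisms. We first show that the type of representations of a wild functor $F$ is a proposition.

Suppose that $(A,\xi)$ is a representation. The type of all representations is then equivalent to the type of pairs $(A',\,g:A\to A')$ such that $(A',g\cdot\xi)$ represents $F$. This condition says that precomposition with $g$ is an equivalence for every target, or equivalently that $g$ is bi-invertible. Bi-invertibility is a proposition: when it holds, the two types of one-sided inverses are fibres of equivalences. By univalence, the type of such pairs is contractible.

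We may therefore eliminate truncations when constructing a representation. In §4, the construction of $W$ and $h$ and the proof of (Q) use the hypotheses finitely many times. None of these uses occurs under the index of a family, because Step 1 first replaces the family by a single element. So the construction of $(A,\xi)$ goes through.

For each $X$, it remains to prove that $C(A,X)\to FX$ is an equivalence. This is a proposition, so the finitely many further choices in Step 5 can also be made. ∎

**Proof of Theorem 5.** The conditions are necessary. For condition 4, use $[A,X^K]\cong[K,\mathrm{Map}(A,X)]$.

For sufficiency, apply Lemma 10 and Steps 1–5 of §4 to the ordinary category $\mathrm h\mathcal C$, with sets as base types. We get a homotopy idempotent $h:W\to W$ and maps $\rho:[W,-]\to\Phi$ and $\sigma:\Phi\to[W,-]$ satisfying (7). The map $\rho$ is natural and surjective, and $\sigma\rho$ is natural, so $\sigma$ is natural.

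Evaluate these maps at $W^K$. By condition 4 and the Yoneda lemma in $\mathcal H$, precomposition with $h$ on the space $\mathrm{Map}(W,W)$ splits in $\mathcal H$.

The fundamental groupoid of $\mathrm{Map}(W,W)$ is a monoidal groupoid. The proof of Lemma 6 uses only functoriality, naturality and the pentagon, so it applies verbatim to this groupoid. It gives a homotopy $hh\simeq h$ satisfying (Q).

By [L, Lemma 7.3.5.14], an endomorphism with such a homotopy extends to a coherent idempotent. This splits because $\mathcal C$ is complete. Step 7 now represents $\Phi$. ∎

## 7. Sharpness and a remaining question

**The pentagon cannot be omitted from Theorem 1.** Take groupoids as base types. Let
$$\mathbf F=\langle x_0,x_1,\ldots\mid x_i^{-1}x_jx_i=x_{j+1}\ \ (i<j)\rangle$$
be Thompson's group, with the shift $\phi(x_i)=x_{i+1}$. Then $\phi^2(g)=x_0^{-1}\phi(g)x_0$.

Consider the one-object wild category with hom-type $\{1\}\sqcup B\mathbf F$, and write $h$ for the object of $B\mathbf F$. Let $1$ be a strict unit. On $B\mathbf F$, define composition by $g*k=\phi(k)$, with associator $x_0^{-1}$.

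The function $f\mapsto fh$ is constant, so the constant functor with contractible value satisfies (S), (P) and (E). It is not representable, because the hom-type is not contractible.

Condition (Q) for $h$ would require $\phi(\iota)=x_0$. This is impossible, since the homomorphism $\mathbf F\to\mathbb Z$ with $x_0\mapsto1$ and $x_j\mapsto0$ for $j>0$ kills the image of $\phi$. So the identity is the only quasi-idempotent, and all quasi-idempotents split.

**Condition 4 cannot be omitted from Theorem 5.** The shift induces a homotopy idempotent on $B\mathbf F$ that does not split [FH]. Its image in the functor $[-,B\mathbf F]$ is a retract of a representable functor, so it satisfies conditions 1–3 for the opposite of the ∞-category of spaces. It is not representable.

**What is not settled here.** Suppose that all of Isaev's other hypotheses hold, but the base has no line and the indexed theory lacks coequalizers. I do not know whether the idempotent of Theorem 3 must still split.

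## References

* [B] F. Borceux, *Handbook of Categorical Algebra 1*, Cambridge University Press, 1994.
* [FH] P. Freyd and A. Heller, Splitting homotopy idempotents II, *J. Pure Appl. Algebra* 89 (1993).
* [FL] M. Fiore and T. Leinster, An abstract characterization of Thompson's group F, *Semigroup Forum* 80 (2010).
* [Ha] P. Hart, On left adjoints preserving colimits in homotopy type theory, arXiv:2608.28473.
* [He] A. Heller, On the representability of homotopy functors, *J. London Math. Soc.* 23 (1981).
* [I] V. Isaev, Indexed type theories, arXiv:1806.08038.
* [L] J. Lurie, *Higher Algebra* (numbering as cited in [I] and [S1]).
* [NRS1] H. K. Nguyen, G. Raptis and C. Schrade, Adjoint functor theorems for ∞-categories, arXiv:1803.01664.
* [NRS2] H. K. Nguyen, G. Raptis and C. Schrade, Higher weak (co)limits, adjoint functor theorems, and higher Brown representability, arXiv:2103.06003.
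* [PS] R. Paré and D. Schumacher, Abstract families and the adjoint functor theorems, *Lecture Notes in Math.* 661, 1978.
* [R] X. Ripoll Echeveste, *Alternative Impredicative Encodings of Inductive Types*, MSc thesis, Amsterdam, 2023.
* [S1] M. Shulman, Idempotents in intensional type theory, *Log. Methods Comput. Sci.* 12(3:9), 2016.
* [S2] M. Shulman, Impredicative encodings, part 3, Homotopy Type Theory blog, 26 November 2018.
* [SW] C. Sattler and D. Wärn, Natural numbers from integers, *LICS* 2024.
* [UF] The Univalent Foundations Program, *Homotopy Type Theory*, 2013.
* [V] S. Volpe, *Higher Inductive Types via Impredicative Encodings*, MSc thesis, Amsterdam, 2025.
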